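\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,url,hyperref,enumitem}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\hgt}{ht}

\title{Which pullbacks are perinormal?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a necessary and sufficient condition for an arbitrary pullback of a generalized Krull domain, or more generally of a domain of Krull type, to be perinormal. No assumption is made on integrality, height, or the number of minimal primes. The criterion rests on a notion of \emph{weak relative perinormality}, and it shows exactly how far the fragility condition of Epstein and Shapiro is from being necessary.
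\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Epstein and Shapiro \cite{ES16} call an integral domain \emph{perinormal} if its localizations at primes are its only local overrings that satisfy going-down. Generalized Krull domains have this property. To obtain other examples, one takes an ideal $J$ of such a domain $S$ and a subring $A$ of $B=S/J$, and forms the preimage $R$ of $A$ in $S$. The main theorem of their second paper \cite[Theorem 3.5]{ES19} says that $R$ is perinormal provided that $J$ has height at least two, $J$ has finitely many (and at least two) minimal primes, and $A\subseteq B$ is integral and \emph{fragile}. They prove a converse when $\dim B=0$. By separate arguments they also treat the $D+M$ construction, certain rings $A+XB[X]$, and the contraction of certain hypersurfaces to a point. Dumitrescu and Rani \cite{DR} treat the gluing of finitely many closed points of a P-domain, and Klawa \cite{Kl} studies pullbacks along the maximal ideal of a local domain.

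In this article we decide when $R$ is perinormal for \emph{every} $J$ and \emph{every} $A$. In \S\ref{sec:weak} we define what it means for $A$ to be \emph{weakly perinormal in} $B$, and show that this is necessary for the perinormality of $R$, whatever the domain $S$ (see Proposition~\ref{pr:nec}). If $A$ is Noetherian or finite-dimensional, or if $B$ is integral over $A$, the condition just says that no $A_\p$ can be enlarged inside $B_\p$ without changing its ordered spectrum (see Proposition~\ref{pr:order}).

The main results are in \S\ref{sec:main}. When $S$ is a generalized Krull domain, $R$ is perinormal if and only if $A$ is weakly perinormal in $B$ and the two rings agree locally under each height one prime of $S$ that contains $J$ and is maximal in its fiber (see Theorem~\ref{thm:krull}). This is a case of a criterion for \emph{tame} ideals in arbitrary domains (see Theorem~\ref{thm:main}), which also settles all pullbacks of domains of Krull type (see Proposition~\ref{pr:type}). As in \cite{ES16, ES19, DR}, the plan is to trap a going-down overring inside a localization of $S$. The new ingredient is a kind of maximum principle (see Lemma~\ref{lem:max}), which controls poles along the divisors lying in $V(J)$.

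In \S\ref{sec:integral} we reduce the integral case to a test on subfields (see Theorem~\ref{thm:test}). It follows that fragility is weak perinormality together with the absence of embedded primes, in the sense of Proposition~\ref{pr:fragile}, and that the converse of the fragile pullback theorem already fails when $\dim B=1$ (see Example~\ref{ex:node}).

Lastly, in \S\ref{sec:contract} we determine which closed subschemes can be contracted to a point perinormally (see Theorem~\ref{thm:point}). We also show that the fragile pullback theorem becomes false if $S$ is only assumed perinormal, even for affine $\Q$-algebras (see Example~\ref{ex:galois}).

\section{Weak relative perinormality}\label{sec:weak}

Rings are commutative with identity, and local rings need not be Noetherian. If $C$ is an $A$-algebra and $\p\in\Spec A$, then $C_\p$ means $C_{A\setminus\p}$. A local $A$-algebra is \emph{centered on} $\p$ if its maximal ideal contracts to $\p$. The Jacobson radical of $C$ is written $\Jac C$.

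\begin{defn}\label{def:weak}
Let $A\subseteq B$ be rings and $\p\in\Spec A$. A ring $C$ with $A_\p\subseteq C\subseteq B_\p$ is \emph{admissible at} $\p$ if
\begin{enumerate}
\item $C$ is local, is centered on $\p$, and satisfies going-down over $A_\p$, and
\item whenever $N\in\Spec C$ lies over $\q\in\Spec A$, the elements of $C\setminus N$ map to units of $B_\q$.
\end{enumerate}
We call $A$ \emph{weakly perinormal in} $B$ if, for every $\p$, the only ring admissible at $\p$ is $A_\p$.
\end{defn}

Omitting (2) gives the definition of ``$A$ is perinormal in $B$'' from \cite{ES19}, which is therefore a stronger condition. If $B$ is a field, then (2) is automatic and $B$ is admissible at $0$. So a domain $A$ is weakly perinormal in a field $B$ exactly when $A$ is perinormal and $B=\Frac A$.

Whenever $R$, $S$ and $J$ appear below, $S$ is a domain with fraction field $K$, $J$ is a nonzero proper ideal of $S$, $A$ is a subring of $B=S/J$, and $R$ is the pullback
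\[\xymatrix{
R\ \ar@{^(->}[r] \ar@{->>}[d] &S\ar@{->>}[d]\\
A\ \ar@{^(->}[r] &B.
}\]
We identify $\Spec A$ with $V_R(J)$ and $\Spec B$ with $V_S(J)$. The following facts are standard (cf.\ \cite{Fo}).

\begin{lemma}\label{lem:basic}
Let $\p\in\Spec R$.
\begin{enumerate}
\item If $J\nsubseteq\p$, then $S_\p=R_\p$. Hence $S_Q=R_{Q\cap R}$ for every prime $Q\nsupseteq J$ of $S$.
\item If $J\subseteq \p$, then $R_\p$ is the pullback of $A_\p\to B_\p\leftarrow S_\p$, and $J_\p\subseteq\Jac T$ for every ring $T$ between $R_\p$ and $S_\p$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), write $s=(sj)/j$ with $j\in J\setminus\p$. For (2), localization is exact, and $1+J_\p$ consists of units of $R_\p$.
\end{proof}

Note that $R$ is perinormal if and only if, for each $\p$, the only going-down local overring centered on $\p$ is $R_\p$. In particular, perinormality passes to localizations.

\begin{prop}\label{pr:nec}
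If $R$ is perinormal, then $A$ is weakly perinormal in $B$.
\end{prop}

\begin{proof}
Let $C$ be admissible at $\p$, and let $T$ be its preimage in $S_\p$. By Lemma~\ref{lem:basic}(2), $T$ is local and centered on $\p$. It is enough to show that $T$ satisfies going-down over $R$, for then $T=R_\p$ and $C=A_\p$.

Let $N\in\Spec T$ lie over $\q$, and let $\q'\subseteq\q$ be a prime of $R$. If $J\subseteq\q'$, going-down for $C$ provides the required prime. So suppose $J\nsubseteq\q'$. Then $T\subseteq S_\q\subseteq R_{\q'}$, and $N'=T\cap\q'R_{\q'}$ lies over $\q'$. We claim that any $t\in T\setminus N$ is a unit of $S_\q$. If $J\subseteq\q$, this holds because $t$ maps to a unit of $B_\q$ and $J_\q\subseteq\Jac S_\q$. If $J\nsubseteq\q$, it holds because $S_\q=R_\q=T_\q$ is local with maximal ideal $NT_\q$. Thus $t$ is a unit of $R_{\q'}$, so $t\notin N'$. Hence $N'\subseteq N$.
\end{proof}

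\begin{prop}\label{pr:suff}
Let $A$ be weakly perinormal in $B$. Suppose that for every $\p\in V_R(J)$, every going-down local overring of $R$ centered on $\p$ is contained in $S_\p$. Then every such overring equals $R_\p$.
\end{prop}

\begin{proof}
Let $T$ be such an overring. The ring $C=T/J_\p$ satisfies Definition~\ref{def:weak}(1). Let $N\supseteq J_\p$ be a prime of $T$, lying over $\q$. Then $T_N$ is a going-down local overring centered on $\q$, so $T_N\subseteq S_\q$. The elements of $T\setminus N$ are therefore units of $S_\q$, and map to units of $B_\q$. Thus $C$ is admissible, whence $C=A_\p$ and $T=R_\p$.
\end{proof}

In most situations, weak perinormality takes a simpler form.

\begin{prop}[The order-theoretic form]\label{pr:order}
If $A$ is weakly perinormal in $B$, then
\begin{itemize}
\item[$(\dagger)$] for each $\p\in\Spec A$, the only ring $C$ between $A_\p$ and $B_\p$ for which $\Spec C\to\Spec A_\p$ is an order isomorphism is $A_\p$.
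\end{itemize}
The converse holds if $B$ is integral over $A$, or if $A$ satisfies the descending chain condition on prime ideals.
\end{prop}

\begin{proof}
Suppose $\Spec C\to\Spec A_\p$ is an order isomorphism. Then $C$ satisfies Definition~\ref{def:weak}(1). If $N$ lies over $\q$, then $C_\q\subseteq B_\q$ is local with maximal ideal $NC_\q$, which gives (2). So $C$ is admissible, and the first statement follows.

For the converse, let $C\neq A_\p$ be admissible at $\p$. We show that $(\dagger)$ fails, using that a going-down extension which is bijective on spectra induces an order isomorphism.

Assume first that $B$ is integral over $A$. Let $N,N'\in\Spec C$ lie over the same prime $\q$, and choose $P\in\Spec B_\p$ over $N$. As $P$ survives in $B_\q$, it misses $C\setminus N'$, so $N\subseteq N'$. By symmetry $N=N'$. Hence $\Spec C\to\Spec A_\p$ is bijective, and $C$ violates $(\dagger)$.

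Now assume the chain condition. Choose $\q\subseteq\p$ minimal with $C_\q\neq A_\q$, and let $N$ be minimal among the primes of $C$ over $\q$. Condition (2) gives $A_\q\subsetneq C_\q\subseteq C_N\subseteq B_\q$. The map $\Spec C_N\to\Spec A_\q$ is onto by going-down. Its fiber over $\q$ is a single point by the choice of $N$, and its fiber over $\q'\subsetneq\q$ is a single point because $C_{\q'}=A_{\q'}$. So $C_N$ violates $(\dagger)$ at $\q$.
\end{proof}

\begin{rmk}
Taking $B=\Frac A$ shows that the equivalence of (a) and (b) in \cite[Theorem 4.7]{ES16}, proved there for universally catenary domains, holds for all Noetherian domains and all finite-dimensional domains. We do not know whether $(\dagger)$ implies weak perinormality for every ring extension. Nothing below depends on this.
\end{rmk}

\section{Pullbacks along tame ideals}\label{sec:main}

A prime $P$ of $S$ is \emph{valued} if $S_P$ is a valuation domain, and \emph{associated} if it is minimal over $(S:_Sx)$ for some $x\in K$ (see \cite{BH}). A domain whose associated primes are all valued is a \emph{P-domain}; such domains are perinormal \cite[Theorem 2]{DR}.

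We recall some elementary properties. The minimal primes of a nonzero principal ideal are associated. For a multiplicative set $W$, the associated primes of $S_W$ are the extensions of the associated primes of $S$ that miss $W$. If $x\notin S_W$, then $(S:_Sx)$ misses $W$, and so does one of its minimal primes. Therefore
\begin{equation}\label{eq:int}
S_W=\bigcap\{S_P\mid P\text{ is associated and }P\cap W=\emptyset\}.
\end{equation}
If $P$ is both associated and valued, then $PS_P$ is the radical of a nonzero principal ideal. So there is a largest prime properly contained in $P$, which we denote by $P^-$. For $j\in P\setminus P^-$ the radical of $jS_P$ is $PS_P$. Writing $v$ for the valuation of $S_P$, we get
\begin{equation}\label{eq:arch}
v(j)<n\,v(y)\quad\text{for each $y\in PS_P$ and all sufficiently large $n$.}
\end{equation}

\begin{defn}
The associated primes of $S$ that contain $J$ are the \emph{critical primes} of $J$. We say that $J$ is \emph{tame} if it has only finitely many critical primes, and each of them is valued and minimal over $J$.
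\end{defn}

Tameness is preserved by any localization in which $J$ stays proper. It does not restrict the number of minimal primes of $J$, and we will see that it is automatic in a generalized Krull domain.

The next lemma is the heart of the paper. The idea of exploiting the units of a local overring comes from the proof of \cite[Theorem 4.2]{ES19}, where $J$ is a principal prime.

\begin{lemma}[Maximum principle]\label{lem:max}
Let $J$ be tame, with $J\subseteq\Jac S$. Let $x\in K$. Suppose that for every prime $Q\nsupseteq J$ of $S$, we have $x\in S_Q$, and $1+jx^n$ is a unit of $S_Q$ for all $j\in J$ and $n\geq1$. If $P$ is a critical prime with $x\notin S_P$, then $\{P\}$ is open and closed in $V_S(J)$, and some other member of $V_S(J)$ contains $P^-$.
\end{lemma}

\begin{proof}
Let $P_1,\dots,P_r$ be the critical primes and $v_1,\dots,v_r$ their valuations. Number them so that $v_i(x)<0$ exactly when $i\leq s$. Since $P_i$ is minimal over $J$, we have $J\nsubseteq P_i^-$. By prime avoidance, there is some $j_0\in J$ outside all the $P_i^-$.

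Let $j$ be any element of $J$ outside all the $P_i^-$. By \eqref{eq:arch} we can choose $n$ with $v_i(jx^n)<0$ for all $i\leq s$. For $i>s$ we have $v_i(jx^n)>0$. Put
\[
u=(1+jx^n)^{-1}.
\]
Then $v_i(u)>0$ for $i\leq s$ and $v_i(u)=0$ for $i>s$, while $u\in S_Q$ for all $Q\nsupseteq J$ by hypothesis. It follows from \eqref{eq:int} that $u\in S$, and
\begin{equation}\label{eq:u}
u\in P_1\cap\dots\cap P_s,\qquad 1-u=jx^nu.
\end{equation}

We first claim that $P_1,\dots,P_s$ are maximal ideals. Suppose $P_i\subsetneq M$ for some $i\leq s$ and some prime $M$. Since the critical primes are minimal over $J$, none of them contains $M$. Choose $m\in M$ outside all of them, and construct $u$ from $j=mj_0$. Let $Q\subseteq M$ be a minimal prime of $mS$. It is associated but not critical, so $J\nsubseteq Q$ and $x\in S_Q$. Then \eqref{eq:u} gives $1-u\in QS_Q\cap S\subseteq M$, and also $u\in P_i\subseteq M$. This contradiction proves the claim.

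Next, construct $u$ from $j=j_0$, and let $M\in V_S(J)\setminus\{P_1,\dots,P_s\}$. By the claim, $M$ contains none of $P_1,\dots,P_s$, so $x\in S_M$ by \eqref{eq:int}. Hence $1-u\in M$. Together with \eqref{eq:u}, this shows that
\[
\{P_1,\dots,P_s\}=V_S(J)\setminus V_S(1-u).
\]
This is an open subset of $V_S(J)$ made up of finitely many closed points. So each of its points, and in particular $P$, is open and closed in $V_S(J)$.

Finally, suppose that no other member of $V_S(J)$ contains $P^-$. As $J\subseteq\Jac S$, the ring $S/P^-$ is then local, so it equals the rank one valuation domain $S_P/P^-S_P$. The image of $J$ is a nonzero ideal of this ring, and the image of $x^{-1}$ is a nonunit. Thus $j+x^{-n}\in P^-S_P$ for some $j\in J$ and $n\geq1$. Since $x\in S_{P^-}$, we get $1+jx^n\in P^-S_{P^-}$. This contradicts the hypothesis for $Q=P^-$.
\end{proof}

The configuration left open by the lemma is a real obstruction.

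\begin{lemma}\label{lem:remove}
Suppose that $J$ is tame and that $(R,\m)$ is local. Let $P$ be a critical prime over $\m$ such that $\{P\}$ is open and closed in $V_S(J)$. If some $M\in V_S(J)\setminus\{P\}$ contains $P^-$, then $R$ is not perinormal.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}(2), every maximal ideal of $S$ contains $J$. The primes properly contained in $P$ lie in $M$. Hence every prime of $S$ other than $P$ is contained in a member of $V_S(J)\setminus\{P\}$. Lifting a suitable idempotent of $B$, choose $e\in P$ that lies in no other member of $V_S(J)$. Then $V_S(e)=\{P\}$, and the ring $S'=S[1/e]$ satisfies $JS'\subseteq\Jac S'$.

Set $T=R+JS'$. For $y\in JS'$ we have $(1+y)^{-1}=1-y(1+y)^{-1}\in T$, so $JS'\subseteq\Jac T$. Since $T/JS'$ is a nonzero quotient of $R$, the ring $T$ is local and centered on $\m$. If $\q\subsetneq\m$ is prime, then $P$ does not survive in $S_\q$. So $e$ is a unit of $S_\q$, and $T_\q=R_\q+JS_\q=R_\q$. This gives going-down at the primes of $T$ that do not lie over $\m$, and shows that $\Spec T\to\Spec R$ is onto. A prime of $T$ over $\m$ contains $(JS')^2=J\cdot JS'$, and hence is the maximal ideal. Thus $T$ satisfies going-down over $R$.

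However, if $j\in J\setminus P^-$ and $n$ is large, then $j/e^n\in T\setminus S_P$ by \eqref{eq:arch}. So $T\neq R$.
\end{proof}

We can now prove the general criterion. For $\q\in V_R(J)$, we regard $\Spec B_\q$ as the space of those primes of $S$ that contain $J$ and contract into $\q$.

\begin{thm}[Pullbacks along tame ideals]\label{thm:main}
Let $S$ be any domain, $J$ a tame ideal of $S$, and $A$ any subring of $B=S/J$. The pullback $R$ is perinormal if and only if the following conditions hold.
\begin{enumerate}[label=\emph{(\alph*)}]
\item $S_Q$ is perinormal for every prime $Q\nsupseteq J$.
\item $A$ is weakly perinormal in $B$.
\item If $P$ is a critical prime, $\q=P\cap R$, and $\{P\}$ is open and closed in $\Spec B_\q$, then no other member of $\Spec B_\q$ contains $P^-$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $R$ be perinormal. Then (a) follows from Lemma~\ref{lem:basic}(1), (b) is Proposition~\ref{pr:nec}, and (c) follows by applying Lemma~\ref{lem:remove} to $R_\q\subseteq S_\q$.

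Conversely, assume (a)--(c), and let $T$ be a going-down local overring of $R$, centered on $\p$. We must show that $T=R_\p$.

\smallskip
\noindent{\bf Case 1:} $J\nsubseteq\p$. Then $R_\p$ is perinormal by (a) and Lemma~\ref{lem:basic}(1), so $T=R_\p$.

\smallskip
\noindent{\bf Case 2:} $J\subseteq\p$. By Proposition~\ref{pr:suff} and \eqref{eq:int}, it suffices to prove, for all such $T$, that $T\subseteq S_P$ whenever $P$ is an associated prime with $\q:=P\cap R\subseteq\p$. By going-down, some prime $N$ of $T$ lies over $\q$. Then $T'=T_N$ is a going-down local overring centered on $\q$, and we will show that $T'\subseteq S_P$.

Let $Q\nsupseteq J$ be a prime of $S$ with $Q\cap R\subseteq\q$. Some prime of $T'$ lies over $Q\cap R$, and by Case 1 the localization of $T'$ at that prime is $R_{Q\cap R}=S_Q$. So $T'\subseteq S_Q$. In particular, we are done unless $P$ is critical.

Suppose then that $P$ is critical, and let $x\in T'$. Since $J_\q$ lies in the maximal ideal of $T'$, each element $1+jx^n$ with $j\in J_\q$ is a unit of $T'$, and therefore of each of the rings $S_Q$ above. So Lemma~\ref{lem:max} applies to $x$ and the tame ideal $J_\q\subseteq\Jac S_\q$. If $x\notin S_P$, its conclusion contradicts (c). Hence $T'\subseteq S_P$.
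\end{proof}

\begin{rmk}\label{rmk:auto}
Condition (c) is automatic if $J$ has no critical primes. It is also automatic if $J$ is prime, since $\Spec B_\q$ is then connected. The first case includes the gluing of non-valued maximal ideals of a P-domain along a common residue field \cite[Theorem 10]{DR}. The second includes the $D+M$ theorem \cite[Theorem 2.7]{ES19}, because a nonzero maximal ideal of a valuation domain is tame.
\end{rmk}

Recall that $S$ is of \emph{Krull type} \cite{Gr} if $S=\bigcap_\lambda S_{Q_\lambda}$ for a family of valued primes $Q_\lambda$ such that each nonzero element lies in only finitely many $Q_\lambda$. It is a \emph{generalized Krull domain} if the height one primes form such a family.

\begin{thm}[Pullbacks of generalized Krull domains]\label{thm:krull}
Let $S$ be a generalized Krull domain, $J$ any nonzero proper ideal, and $A$ any subring of $B=S/J$. The pullback $R$ is perinormal if and only if $A$ is weakly perinormal in $B$ and
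\begin{itemize}
\item[$(*)$] $A_\q=B_\q$ whenever $\q=P\cap R$ for a height one prime $P\supseteq J$ of $S$ that is maximal among the primes of $S$ lying over $\q$.
\end{itemize}
In particular, if $\hgt J\geq2$, then $R$ is perinormal if and only if $A$ is weakly perinormal in $B$.
\end{thm}

\begin{proof}
Localizations of $S$ are generalized Krull domains \cite[Corollary 43.6]{Gi}. So if $x\notin S_P$, then $x\notin S_Q$ for some height one prime $Q\subseteq P$. It follows that the associated primes of $S$ are its height one primes. Thus $J$ is tame, $S$ is perinormal, and $P^-=0$ for each critical $P$. It remains to show that $(*)$ is equivalent to Theorem~\ref{thm:main}(c) when $A$ is weakly perinormal in $B$.

Let $P$ be critical and $\q=P\cap R$. Then $\{P\}$ is closed in $\Spec B_\q$ if and only if $P$ is maximal among the primes over $\q$. In that case $\{P\}$ is also open. Indeed, choose $0\neq j\in J$, and let $P,Q_1,\dots,Q_t$ be the minimal primes of $jS$, which are finite in number since they have height one. The complement of $\{P\}$ in $\Spec B_\q$ consists of the primes that contain some $Q_i$. So (c) says that $\Spec B_\q=\{P\}$ for each $P$ as in $(*)$.

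Fix such a $P$. If $A_\q=B_\q$, then $B_\q$ is local, and $P$ is both minimal and maximal in its spectrum, so $\Spec B_\q=\{P\}$. Conversely, suppose $\Spec B_\q=\{P\}$. Then $\q A_\q$ is nil, so $B_\q$ is admissible at $\q$, and $A_\q=B_\q$.
\end{proof}

An ideal of a domain of Krull type need not be tame. But we may change the pullback square without changing $R$, after which conditions (b) and (c) of Theorem~\ref{thm:main} decide the matter.

\begin{prop}[Domains of Krull type]\label{pr:type}
Let $S$ be of Krull type, let $I$ be the radical of $J$ in $S$, and set $S^*=(I:_KI)$. If $I\nsubseteq R$, then $R$ is not perinormal. If $I\subseteq R$, then $R$ is the pullback of $R/I\to S^*/I\leftarrow S^*$, where $S^*$ is perinormal and $I$ is a tame ideal of $S^*$.
\end{prop}

\begin{proof}
The ring $A+I/J$ has the same ordered spectrum as $A$. If $R$ is perinormal, Propositions~\ref{pr:nec} and~\ref{pr:order} show that the two rings agree at each prime of $A$, so $I\subseteq R$. In that case $I$ is a common ideal of $R$ and $S^*$, which gives the pullback square.

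Let $\{Q_\lambda\}$ be a defining family for $S$. Put $P_\lambda=Q_\lambda$ if $I\nsubseteq Q_\lambda$. For the finitely many other $\lambda$, let $P_\lambda$ be the minimal prime of $I$ inside $Q_\lambda$. We claim that $S^*=\bigcap_\lambda S_{P_\lambda}$. Each $IS_{P_\lambda}$ is the unit ideal or the maximal ideal of the valuation domain $S_{P_\lambda}$, so $S^*\subseteq S_{P_\lambda}$. Conversely, let $x$ lie in the intersection and let $j\in I$. Since $P_\lambda S_{P_\lambda}\subseteq S_{Q_\lambda}$, we have $jx\in S_{Q_\lambda}$ for all $\lambda$. So $jx\in S$, and likewise $jx^2\in S$. Then $(jx)^2=j\cdot jx^2\in I$, whence $jx\in I$. This proves the claim.

Let $N_\lambda$ be the center of $S_{P_\lambda}$ on $S^*$, so that $S^*_{N_\lambda}=S_{P_\lambda}$. Let $N$ be a prime of $S^*$ minimal over $(S^*:_{S^*}x)$. This ideal is the intersection of the ideals $S^*\cap x^{-1}S_{P_\lambda}$, taken over the finitely many $\lambda$ with $x\notin S_{P_\lambda}$. So $N$ contains one of these ideals. The radical of that ideal is a prime contained in $N_\lambda$, and it equals $N$ by minimality. Thus $N$ is valued, and $S^*$ is a P-domain, hence perinormal. If moreover $I\subseteq N$, then $IS^*_{N_\lambda}$ is the maximal ideal of $S^*_{N_\lambda}$. So $N=N_\lambda$ is minimal over $I$, and $\lambda$ is one of the finitely many indices with $I\subseteq Q_\lambda$. Hence $I$ is tame.
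\end{proof}

\begin{example}\label{ex:bezout}
In higher rank, condition (c) matters even when $\hgt J\geq 2$. Let $k$ be a field, let $D$ be the localization of $k[X]$ at the complement of $(X)\cup(X-1)$, and let $S=D+Yk(X)[Y]_{(Y)}$. This is an intersection of two valuation domains of rank two. Its maximal ideals $XS$ and $(X-1)S$ contain the same height one prime. Let $J$ be their intersection, and let $A$ be the diagonal of $B=k\times k$. Then $J$ is tame of height two, and (a) and (b) hold. But (c) fails, so $k+J$ is not perinormal.
\end{example}

\section{Integral extensions and fragility}\label{sec:integral}

For an extension $A\subseteq B$, let $\Ass(B/A)$ be the set of primes of $A$ that are minimal over $(A:_Ab)$ for some $b\in B$. When $A$ is Noetherian and $B$ is module-finite, this is the usual finite set of associated primes of $B/A$. For $\p\in\Spec A$, define the ring
\[
D(\p)=\{b\in B_\p\mid \text{the image of $b$ in $B_\q$ lies in $A_\q$ for all primes }\q\subsetneq\p\}.
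\]
From the definitions, $D(\p)_\q=A_\q$ for $\q\subsetneq\p$, and $D(\p)\neq A_\p$ if and only if $\p\in\Ass(B/A)$. If $\p$ is minimal, then $D(\p)=B_\p$. We call a field $k$ a \emph{maximal subfield} of a ring $E\supseteq k$ if no larger subring of $E$ is a field.

\begin{thm}[The subfield test]\label{thm:test}
For an integral extension $A\subseteq B$, the following are equivalent.
\begin{enumerate}[label=\emph{(\alph*)}]
\item $A$ is weakly perinormal in $B$.
\item For each $\p\in\Ass(B/A)$, the only local ring between $A_\p$ and $D(\p)$ is $A_\p$.
\item For each $\p\in\Ass(B/A)$, we have $\Jac D(\p)=\p A_\p$, and $A_\p/\p A_\p$ is a maximal subfield of $D(\p)/\p A_\p$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{pr:order}, we may replace (a) by $(\dagger)$. Let $C$ be a local ring between $A_\p$ and $D(\p)$. By integrality, its maximal ideal is its only prime over $\p$. Also $C_\q=A_\q$ for $\q\subsetneq\p$. So $\Spec C\to\Spec A_\p$ is an order isomorphism, and (a) implies (b).

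Conversely, suppose $C$ violates $(\dagger)$ at $\p$. Choose $c\in C\setminus A_\p$, and a prime $\q\subseteq\p$ with $\q A_\p$ minimal over $(A_\p:_{A_\p}c)$. The image of $c$ in $B_\q$ lies in $D(\q)\setminus A_\q$. The ring $A_\q[c]$ is local, because the local ring $C_\q$ is integral over it. So (b) fails at $\q$.

Finally, the ring $A_\p+\Jac D(\p)$ (a gluing in the sense of Traverso \cite{Tr}) is local. Thus each of (b) and (c) forces $\Jac D(\p)=\p A_\p$. Given this equality, integrality shows that every intermediate ring $C$ has Jacobson radical $\p A_\p$. So $C$ is local exactly when $C/\p A_\p$ is a field, and (b) is equivalent to (c).
\end{proof}

We recall the terminology of \cite[Definition 3.2]{ES19}. An integral extension $A\subseteq B$ is \emph{apparently fragile} if every ring $C$ with $A\subsetneq C\subseteq B$ has two distinct primes over some minimal prime of $A$. It is \emph{fragile} if this holds after localizing at each prime of $A$, and \emph{globally fragile} if it holds after localizing at each multiplicative subset of $A$.

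\begin{prop}[What fragility adds]\label{pr:fragile}
For an integral extension $A\subseteq B$, the following are equivalent.
\begin{enumerate}[label=\emph{(\alph*)}]
\item The extension is fragile.
\item The extension is globally fragile.
\item $A$ is weakly perinormal in $B$, and $\Ass(B/A)\subseteq\Min A$.
\end{enumerate}
\end{prop}

\begin{proof}
Clearly (b) implies (a). Assume (a), let $\p\in\Ass(B/A)$, and let $C$ be any ring with $A_\p\subsetneq C\subseteq D(\p)$. Then $C$ has two primes over some minimal prime $\q\subseteq\p$. So $C_\q\neq A_\q$, which forces $\q=\p$. Thus $\p$ is minimal and $C$ is not local, and Theorem~\ref{thm:test} gives (c).

Assume (c), and let $A_W\subsetneq C\subseteq B_W$ for a multiplicative set $W$. Choose $c\in C\setminus A_W$ and a prime $\p A_W$ minimal over $(A_W:_{A_W}c)$. Then $\p\in\Ass(B/A)\subseteq\Min A$, and $A_\p\subsetneq C_\p\subseteq B_\p=D(\p)$. By Theorem~\ref{thm:test}, $C_\p$ is not local, so $C$ has two primes over $\p$. This proves (b).
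\end{proof}

Combining this with Theorem~\ref{thm:krull} gives a statement that contains both \cite[Theorem 3.5]{ES19} and its zero-dimensional converse \cite[Proposition 3.13]{ES19}, with no condition on the minimal primes of $J$.

\begin{cor}
Let $S$ be a generalized Krull domain, let $\hgt J\geq2$, and let $B$ be integral over $A$. Then $A\subseteq B$ is fragile if and only if $R$ is perinormal and $\Ass(B/A)\subseteq\Min A$.
\end{cor}

\begin{example}\label{ex:node}
Fragility is not necessary for perinormality, even if $J$ is the full conductor of $R\subseteq S$. Let $k$ be a field, $S=k[X,Y,Z]$, and $J=(X^2-X,Y)$, so that $B=k[Z]\times k[Z]$. Let $\Delta\cong k[Z]$ be the diagonal, and let
\[
A=\{f\in\Delta\mid f(0)=f(1)\},\qquad \n=(Z^2-Z)\Delta.
\]
No nonzero ideal of $B$ lies in $\Delta$, so $J$ is the conductor. We have $D(0)=k(Z)\times k(Z)$, and $D(\p)=\Delta_\p$ for $\p\neq0$. Hence $\Ass(B/A)=\{0,\n\}$, and the extension is not fragile. On the other hand, $\Jac D(0)=0$, $\Jac D(\n)=\n A_\n$, and $D(\n)/\n A_\n=k\times k$. Any field $F$ is a maximal subfield of $F\times F$, so $R$ is perinormal by Theorems~\ref{thm:test} and~\ref{thm:krull}.
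\end{example}

\section{Contraction of closed subschemes}\label{sec:contract}

We turn to applications in which $B$ need not be integral over $A$.

\begin{thm}[Contraction to a point]\label{thm:point}
Let $S$ be a generalized Krull domain, $J$ a nonzero proper ideal, and $k\subsetneq S/J$ a field. The pullback $R$ of $k\to S/J\leftarrow S$ is perinormal if and only if $J$ is a radical ideal, $k$ is a maximal subfield of $S/J$, and no height one maximal ideal of $S$ contains $J$.
\end{thm}

\begin{proof}
By Proposition~\ref{pr:order}, $k$ is weakly perinormal in $B$ if and only if no ring $C$ with $k\subsetneq C\subseteq B$ has just one prime ideal. The sum of $k$ and the nilradical of $B$ has just one prime, and a reduced ring has just one prime exactly when it is a field. So weak perinormality amounts to the first two conditions. All primes of $B$ lie over the same prime of $k$, and $k\neq B$, so the third condition is $(*)$. Now apply Theorem~\ref{thm:krull}.
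\end{proof}

In \cite[Theorem 4.2]{ES19}, $J$ is a nonmaximal principal prime, and all units of $S$ and of $S/J$ lie in $k$. By Theorem~\ref{thm:point}, $J$ need not be principal or prime, and either ring may have other units. For example, $k+Yk[X,Y]_{(X,Y)}$ is perinormal. Likewise, let $S$ be a normal affine domain of dimension at least two over an algebraically closed field $k$. Any field between $k$ and $S/J$ embeds in a residue field of $S/J$, and so equals $k$. Hence $k+J$ is perinormal for \emph{every} nonzero proper radical ideal $J$.

\begin{thm}[Contraction onto a base]\label{thm:base}
Let $S$ be a generalized Krull domain, $J$ a nonzero prime ideal, and $A$ a perinormal subring of $B=S/J$ with fraction field $F$. Then $R$ is perinormal if and only if $F$ is a maximal subfield of $B\otimes_AF$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:main} and Remark~\ref{rmk:auto}, $R$ is perinormal if and only if $A$ is weakly perinormal in $B$. Any field between $F$ and $B\otimes_AF$ is admissible at $0$, so the condition is necessary. Conversely, assume it holds, and let $C$ be admissible at $\p$. Definition~\ref{def:weak}(2) with $N=0$ gives $F\subseteq\Frac C\subseteq B\otimes_AF$. Thus $C$ is a going-down local overring of $A$, and $C=A_\p$.
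\end{proof}

Polynomial and power series rings over a Krull domain are Krull domains, so we obtain the following. It was proved in \cite[Corollary 2.6]{ES19} when $A$ is Noetherian and universally catenary, and $B$ is its integral closure and is module-finite.

\begin{cor}
If $A$ is a perinormal domain and $B$ is any Krull overring of $A$, then $A+XB[X]$ and $A+XB[\![X]\!]$ are perinormal.
\end{cor}

One might hope that for $\hgt J\geq 2$, Theorem~\ref{thm:krull} needs only the perinormality of $S$. Example~\ref{ex:bezout} rules this out in general. Our last example does so among Noetherian rings, and shows that tameness cannot be dropped from Theorem~\ref{thm:main}, even when no critical prime is valued.

\begin{example}\label{ex:galois}
Let $E$ be the splitting field of a quartic over $\Q$ with roots $\alpha_1,\dots,\alpha_4$ and Galois group the full symmetric group. Let $F=\Q(\alpha_1)$, and let $L$ be the fixed field of $\langle(1\,2),(3\,4)\rangle$, so that $[L:\Q]=6$. The fields $L_1=L(\alpha_1)$ and $L_2=L(\alpha_3)$ are the fixed fields of $(3\,4)$ and $(1\,2)$. They are distinct quadratic extensions of $L$ inside $E$, hence not isomorphic over $L$. A subfield of a product embeds in each factor, so $L$ is a maximal subfield of $L_1\times L_2$. Similarly $\Q$ is a maximal subfield of $F\times L$, since the only subfields of $F$ are $\Q$ and $F$, and $4\nmid6$.

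In $S_0=\Q[X,Y]$, choose three distinct maximal ideals with residue fields $F$, $L_1$, $L_2$, and let $J$ be their intersection. Let $S$ be the preimage of $F\times L\subseteq F\times L_1\times L_2=S_0/J$. Then $S$ is perinormal by Theorems~\ref{thm:test} and~\ref{thm:krull}. Since $S_0$ is module-finite over $S$, the Artin--Tate lemma shows that $S$ is an affine $\Q$-algebra, of dimension two. As an ideal of $S$, $J$ has height two and exactly two minimal primes. Moreover, $\Q\subseteq S/J=F\times L$ is fragile by Theorem~\ref{thm:test} and Proposition~\ref{pr:fragile}.

Nevertheless, the pullback $R=\Q+J$ is not perinormal. Indeed, the assignment $\alpha_1\mapsto(\alpha_1,\alpha_1,\alpha_3)$ embeds $F$ in $S_0/J$. So $\Q$ is not a maximal subfield of $S_0/J$, and Theorem~\ref{thm:point} applies to $R\subseteq S_0$.
\end{example}

\begin{thebibliography}{ES19}

\bibitem[BH]{BH}
J.~W. Brewer and W.~J. Heinzer, \emph{Associated primes of principal ideals}, Duke Math. J. \textbf{41} (1974), 1--7.

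\bibitem[DR]{DR}
T.~Dumitrescu and A.~Rani, \emph{A note on perinormal domains}, J. Commut. Algebra \textbf{10} (2018), no.~3, 305--315. Numbering as in arXiv:1511.03832.

\bibitem[ES16]{ES16}
N.~Epstein and J.~Shapiro, \emph{Perinormality -- a generalization of Krull domains}, J. Algebra \textbf{451} (2016), 65--84.

\bibitem[ES19]{ES19}
N.~Epstein and J.~Shapiro, \emph{Perinormality in pullbacks}, J. Commut. Algebra \textbf{11} (2019), no.~3, 341--362. Numbering as in arXiv:1511.06473.

\bibitem[Fo]{Fo}
M.~Fontana, \emph{Topologically defined classes of commutative rings}, Ann. Mat. Pura Appl. \textbf{123} (1980), 331--355.

\bibitem[Gi]{Gi}
R.~Gilmer, \emph{Multiplicative ideal theory}, Queen's Papers in Pure and Applied Mathematics, vol.~90, Queen's University, Kingston, 1992.

\bibitem[Gr]{Gr}
M.~Griffin, \emph{Rings of Krull type}, J. Reine Angew. Math. \textbf{229} (1968), 1--27.

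\bibitem[Kl]{Kl}
H.~Klawa, \emph{Global perinormality in a generalized $D+M$ construction}, arXiv:2211.13412.

\bibitem[Tr]{Tr}
C.~Traverso, \emph{Seminormality and Picard group}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{24} (1970), 585--595.

\end{thebibliography}

\end{document}
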